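\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Nonlocal Mean Field Games and infinite variation]{On nonlocal parabolic mean field games:\\ the infinite variation threshold}
\author{Claude}
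\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Mean Field Games (MFGs) in the whole space with nonlocal couplings, possibly nonconvex Hamiltonians, and arbitrary pure jump L\'evy noise. We prove that the system has a solution with a classical value function, for all admissible data, if and only if every one-dimensional projection of the noise has infinite variation. Earlier results required an operator of order greater than one. Under mild further conditions the density is classical as well. This covers all nondegenerate stable operators of order $\sigma\in[1,2)$, an optimal range, and logarithmically supercritical operators. A counterexample in high dimension shows that some further condition is needed for this. The main tool is a pointwise bound on the L\'evy integral of the absolute Taylor remainder of the value function, valid for every L\'evy measure.
\end{abstract}

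\maketitle
\tableofcontents

\section{Introduction}
This paper is about the Mean Field Game (MFG) system
\begin{align}\label{MFG}
\begin{cases}
-\partial_t u-\LL u+H(x,u,Du)=F(x,m(t)) &\text{in }(0,T)\times\R^d,\\
\partial_t m-\LL^*m-\dv\big(mD_pH(x,u,Du)\big)=0 &\text{in }(0,T)\times\R^d,\\
m(0)=m_0,\qquad u(T,x)=G(x,m(T)).
\end{cases}
\end{align}
It couples a Hamilton--Jacobi--Bellman (HJB) equation to a Fokker--Planck (FP) equation through nonlocal functions $F$ and $G$. The diffusion is
\begin{align}\label{Levy}
\LL\phi(x)=\int_{\R^d}\big[\phi(x+z)-\phi(x)-D\phi(x)\cdot z1_{|z|<1}\big]\,d\mu(z)
\end{align}
for a L\'evy measure $\mu$. Ersland and Jakobsen \cite{EJ} proved that \eqref{MFG} has classical solutions when $\LL$ is nondegenerate of order $\sigma\in(1,2)$. We show that the exact condition for a classical value function is
\begin{align}\label{IV}
\int_{|z|<1}|e\cdot z|\,d\mu(z)=\infty\qquad\text{for every unit vector }e.
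\end{align}

\subsection*{Background}
MFGs \cite{LL,HMC} describe equilibria of games with very many small players. In \eqref{MFG} each player chooses the drift in $dX_t=\alpha_t\,dt+dL_t$, where $L_t$ is the L\'evy process generated by $\LL$. When $\sigma>1$, the noise dominates the drift at small scales, and $H$ can be treated as a perturbation in Duhamel's formula. This argument stops at $\sigma=1$, the order of the Cauchy process and of the normal inverse Gaussian process used in Finance. Condition \eqref{IV} makes no reference to an order. It says that the paths of each projection $e\cdot L_t$ have infinite variation.

\medskip\noindent{\bf Main results.}
\begin{itemize}
\item[(i)] {\em A necessary and sufficient condition.} Under \eqref{IV} there is a solution in which the HJB equation holds classically and the FP equation holds in distributions. If \eqref{IV} fails, there are smooth data without such a solution (Theorem \ref{main}).
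\item[(ii)] {\em Classical solutions of both equations}, for the operators of \cite{EJ}, for their endpoint $\sigma=1$, and for a class of supercritical operators (Theorem \ref{classical}). For measures with a monotone radial profile, \eqref{IV} is again the exact condition (Corollary \ref{polar}).
\item[(iii)] {\em A counterexample.} In dimensions $d\ge5$, \eqref{IV} alone does not give bounded second derivatives (Theorem \ref{counter}). So (i) cannot be upgraded to (ii) for all L\'evy measures.
\item[(iv)] {\em Uniqueness} for monotone couplings (Theorem \ref{unique}).
\end{itemize}

\medskip\noindent{\bf Secondary results.}
\begin{itemize}
\item[(v)] {\em An estimate for nonlocal HJB equations.} For every L\'evy measure, and without convexity of $H$,
$$\int_{|z|<1}|u(t,x+z)-u(t,x)-Du(t,x)\cdot z|\,d\mu(z)\le C$$
along the vanishing viscosity approximation (Theorem \ref{key}).
\item[(vi)] {\em Second derivative bounds} for large data at and below the critical order (Propositions \ref{regK} and \ref{regS}).
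\end{itemize}

The absolute value in (v) allows us to integrate the Taylor remainder against any bounded weight. Under \eqref{IV}, a suitable weight expresses a large multiple of $\partial_ku$ as a Lipschitz function plus a uniformly bounded one. Continuity of $Du$ and of $\LL u$ follows from this, without heat kernel estimates or scaling.

\subsection*{Literature}
Fractional MFGs on the torus were studied in \cite{CCDNV,CG}. Cirant and Goffi \cite{CG} obtain classical solutions for $\sigma>1$, and weak solutions for $\sigma\le1$ and convex $H$. The papers closest to ours are \cite{EJ} and that of Jakobsen and Rutkowski \cite{JR}. The latter uses solutions of the kind in (i) and also allows local diffusions. Both assume order greater than one, as does \cite{GMR}. MFGs with controlled diffusion are treated in \cite{CJK}, from which we take the term classical--very weak solution.

For HJB equations, the Schauder theory of \cite{JLR} covers general subcritical operators, and critical ones for small data. Lipschitz bounds for superlinear Hamiltonians are given in \cite{CLLT}. Silvestre \cite{Si} proved $C^{1,\alpha}$ regularity for the half-Laplacian; see also \cite{BC}, and \cite{Zh} for critical Burgers equations in several dimensions. For the one-dimensional Burgers equation, shocks form when $\sigma<1$ \cite{ADV,KNS}. Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} found the threshold \eqref{IV} for that equation, within a class of symmetric monotone kernels.

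We borrow several tools. Lemma \ref{FK} is a probabilistic form of Evans' adjoint method \cite{Ev}; see \cite{Go} for a nonlocal version. Proposition \ref{regS} uses the modulus of continuity method of \cite{KNV}, a modulus modelled on \cite{DKSV}, and a lower bound for the dissipation in the spirit of \cite{CV}. The fixed point and uniqueness arguments are those of Lasry and Lions \cite{LL}, in the setting of \cite{EJ}.

\subsection*{Outline of paper}
Section \ref{s:pre} fixes notation, and Section \ref{s:main} states the assumptions and results. Sections \ref{s:HJ} and \ref{s:FP} contain the estimates for the two equations. Existence is proved in Section \ref{s:ex} and necessity of \eqref{IV} in Section \ref{s:nec}. The counterexample is built in Section \ref{s:ce}, and uniqueness is proved in Appendix \ref{s:un}.

\section{Preliminaries}\label{s:pre}

\subsection{Notation and spaces}
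The space $P(\R^d)$ of probability measures carries the metric
$$d_0(m,m')=\sup\Big\{\int\phi\,d(m-m'):\|\phi\|_\infty,\|D\phi\|_\infty\le1\Big\}.$$
For $\beta>0$, $\|w\|_\beta$ is the $C_b^\beta$ norm in $x$, with a supremum over $t$ if $w$ depends on time. A function on $[0,T]\times\R^d$ is called \emph{smooth} if it and all its $x$-derivatives are bounded and uniformly continuous. For a smooth solution we require the same of its time derivative. We write
$$\delta_zw=w(\cdot+z)-w,\qquad \RR_zw=\delta_zw-z\cdot Dw,$$
$$\Gamma_r(w)=\int_{|z|<r}|\delta_zw|^2d\mu,\qquad\Gamma=\Gamma_\infty,\qquad s_r=\int_{|z|<r}|z|^2d\mu .$$

\subsection{Nonlocal operators}
Throughout the paper we assume
\begin{description}
\item[(L)] $\mu\ge0$ is a Borel measure on $\R^d\setminus\{0\}$ with $\int1\wedge|z|^2\,d\mu<\infty$.
\end{description}
The adjoint $\LL^*$ is given by \eqref{Levy} with $\mu$ reflected. For $\eps\in(0,1]$ put $\LL_\eps=\LL+\eps\Delta$. Given a smooth vector field $b$ and a point $(t,x)$, let
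$$\A=\partial_t-\LL_\eps+b\cdot D,\qquad X_s=x-\int_0^sb(t-\tau,X_\tau)\,d\tau+L_s+\sqrt{2\eps}\,W_s,$$
where $W$ is a Brownian motion independent of $L$. Define
$$I[g](t,x)=\E\int_0^tg(t-s,X_s)\,ds.$$
If $|b|\le B$, then
\begin{align}\label{incr}
\E\big(2\wedge|X_{s+\tau}-X_s|\big)\le\varpi(\tau):=\E\big(2\wedge(B\tau+|L_\tau|+\sqrt2|W_\tau|)\big),
\end{align}
and $\varpi(\tau)\to0$ as $\tau\to0$.

\begin{lemma}\label{FK}
Let $w$ and $\partial_tw$ be smooth, possibly vector valued.

\noindent(a) If $\A w+cw=g$, where $c$ is bounded and continuous and $c\ge-c_0$ with $c_0\ge0$, then
$$|w|\le e^{c_0T}\big(\|w(0)\|_\infty+I[|g|]\big).$$
In particular, if $|g|\le C(1+|w|)$, then $\|w\|_\infty$ is bounded in terms of $c_0,C,T,\|w(0)\|_\infty$.

\noindent(b) $I[\Gamma(w)]\le\|w\|_\infty^2+2\|w\|_\infty I[|\A w|]$.
\end{lemma}
\begin{proof}
It\^o's formula \cite{Ap} gives $w(t,x)=\E w(0,X_t)+I[\A w](t,x)$. Inserting the weight $\exp(-\int c)$ gives the first claim in (a), and Gr\"onwall's inequality gives the second. For (b), apply the same formula to $|w|^2$, for which $\A|w|^2=2w\cdot\A w-\Gamma(w)-2\eps|Dw|^2$.
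\end{proof}

\section{Existence and uniqueness for nonlocal MFG systems}\label{s:main}

\subsection{Assumptions on the operator $\LL$}
The basic assumption is
\begin{description}
\item[(V)] (Infinite variation) Condition \eqref{IV} holds.
\end{description}
By monotone convergence and compactness of the sphere, (V) is equivalent to
\begin{align}\label{Vrho}
\VV(\rho):=\min_{|e|=1}\int_{\rho\le|z|<1}|e\cdot z|\,d\mu\longrightarrow\infty\qquad\text{as }\rho\to0.
\end{align}
For second derivatives we use one of the following.
\begin{description}
\item[(K)] (Order at least one) The heat kernel of $\LL$ satisfies $\|DK_t\|_{L^1}\le C/t$ for $t\in(0,T]$, and $\int_{|z|<1}|z|^{1+\alpha}d\mu<\infty$ for some $\alpha\in(0,1)$.
\smallskip
\item[(S)] (Jumps along segments) There are $\kappa\in(0,1]$ and a measure $\nu$ on $\{0<|z|\le1\}$ such that $\mu(E)\ge\int\!\int_0^11_E(sz)\,ds\,d\nu(z)$ for all Borel sets $E\subset\R^d\setminus\{0\}$, and
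$$\int_0^1N(R)\,dR=\infty,\qquad\text{where}\quad N(R)=\inf_{|e|=1}\nu\{|z|\ge R,\ |e\cdot z|\ge\kappa|z|\}.$$
\end{description}
Assumption (L2) of \cite{EJ} implies (K), and still does if one puts $\sigma=1$ in it.

Each of (K) and (S) implies (V). Under (S), $\int_{|z|<1}|e\cdot z|\,d\mu\ge\frac\kappa2\int_0^1N$. Under (K), the function $\psi(\xi)=\int(1-\cos\xi\cdot z)\,d\mu$ satisfies $|\xi|e^{-t\psi(\xi)}\le C/t$. Taking $t=2C/|\xi|$ gives $\psi(\xi)\ge c|\xi|$ for large $\xi$. If the integral in \eqref{IV} were finite, dominated convergence would give $\psi(Re)=o(R)$.

\subsection{Assumptions on the data and notions of solution}
Conditions (A1)--(A6) are those of \cite{EJ}. They require neither convexity nor coercivity of $H$.
\begin{description}
\item[(A1)] $F$ and $G$ are Lipschitz on $\R^d\times(P(\R^d),d_0)$.
\item[(A2)] $\sup_m\big(\|F(\cdot,m)\|_{C_b^2}+\|G(\cdot,m)\|_{W^{3,\infty}}\big)<\infty$.
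\item[(A3)] $H$ and its derivatives up to order $3$ are bounded on $\R^d\times[-R,R]\times B_R$ for each $R$.
\item[(A4)] $|D_xH(x,u,p)|\le C_R(1+|p|)$ for $|u|\le R$.
\item[(A5)] $\partial_uH\ge\gamma$ for some $\gamma\in\R$.
\item[(A6)] $m_0\in P(\R^d)\cap W^{2,\infty}(\R^d)$.
\item[(A7)] $F(\cdot,m)$ and $G(\cdot,m)$ are bounded in $C_b^4$ uniformly in $m$, and (A3) holds up to order $4$.
\end{description}

\begin{definition}
(a) A \emph{$C^1$-solution} of the HJB equation is a function $u\in C_b([0,T]\times\R^d)\cap C^1((0,T)\times\R^d)$ with $Du$ bounded and the prescribed terminal value, such that at every point of $(0,T)\times\R^d$ the integral $\LL u$ converges absolutely and the equation holds.

(b) A pair $(u,m)$ is a \emph{classical--very weak solution} of \eqref{MFG} if $u$ is a $C^1$-solution with $\sup_{t,x}\int_{|z|<1}|\RR_zu|\,d\mu<\infty$, $m\in C([0,T];P(\R^d))$, and
\begin{align}\label{weak}
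\int\phi(t)\,dm(t)=\int\phi(0)\,dm_0+\int_0^t\!\!\int\big(\partial_t\phi+\LL\phi-D_pH(x,u,Du)\cdot D\phi\big)\,dm(s)\,ds
\end{align}
for all $t$ and all $\phi\in C_b([0,T]\times\R^d)\cap C_b^{1,2}((0,T)\times\R^d)$.

(c) It is a \emph{classical solution} if moreover $m$ has a continuous density, $D^2u$, $Dm$, $\LL^*m$, $\partial_tm$ are continuous in $(0,T)\times\R^d$, and the FP equation holds pointwise.
\end{definition}

\subsection{Existence}
\begin{thm}[The threshold]\label{main}
(a) Assume (V), (A1)--(A5) and $m_0\in P(\R^d)$. Then \eqref{MFG} has a classical--very weak solution, with $\partial_tu,Du,\LL u\in C_b([0,T]\times\R^d)$.

\noindent(b) Suppose the integral in \eqref{IV} is finite for some $e$. Let $T>0$, $H=\frac12|p|^2$, $F=0$ and $G=\Lambda\cos(e\cdot x)$. If $\Lambda$ is large, the HJB equation has no $C^1$-solution.
\end{thm}

\begin{thm}[Classical solutions]\label{classical}
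Assume (A1)--(A6), and either (K), or (S) and (A7). Then \eqref{MFG} has a classical solution with $D^2u$, $m$ and $Dm$ bounded.
\end{thm}

\begin{corollary}\label{polar}
Suppose that in polar coordinates $z=\rho\theta$ the measure $\mu$ is comparable on $B_1$ to $k(\rho)\,d\rho\,\lambda(d\theta)$, where $k$ is nonincreasing and $\lambda$ is a finite measure on the sphere. Then \eqref{MFG} has a classical solution for all data satisfying (A1)--(A7) if and only if the support of $\lambda$ spans $\R^d$ and $\int_0^1\rho k(\rho)\,d\rho=\infty$.
\end{corollary}
\begin{proof}
Together the two conditions are equivalent to (V), so they are necessary by Theorem \ref{main}(b). Conversely, write $k(\rho)=\pi((\rho,1])$ a.e.\ for a measure $\pi$ on $(0,1]$. Let $\nu=c\,\rho\,\pi(d\rho)\lambda(d\theta)$ with $c$ small. Then the inequality in (S) holds. Since $\int(e\cdot\theta)^2d\lambda$ has a positive lower bound, so does $\lambda\{|e\cdot\theta|\ge\kappa\}$ for small $\kappa$. Hence $N(R)\ge c'Rk(R)$ a.e., and Theorem \ref{classical} applies.
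\end{proof}

\begin{example}
For nondegenerate stable operators of order $\sigma$, with any spectral measure and with or without exponential tempering, the condition is $\sigma\ge1$. This includes $-(-\Delta)^{1/2}$, $-\sum_i(-\partial_i^2)^{1/2}$, one-sided Cauchy operators and the normal inverse Gaussian generator. For a density comparable to $|z|^{-d-1}\log^{-a}(2/|z|)$, the condition is $a\le1$. Assumption (S) is preserved when any L\'evy measure is added to $\mu$.
\end{example}

One might expect (V) to suffice in Theorem \ref{classical} as well. It does not.

\begin{thm}[Loss of second derivatives]\label{counter}
Let $n\ge3$ and $d\ge n+2$. There are a symmetric $\mu$ satisfying (V), a convex $H=H(p)\in C^n(\R^d)$, and $G=G(x)\in C_b^\infty$ with the following property. For $F=0$ and $T=2$, the unique $C^1$-solution $u$ of the HJB equation is such that $Du(1,\cdot)$ is not Lipschitz in any neighbourhood of $0$. In particular, \eqref{MFG} has no classical solution.
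\end{thm}

\subsection{Uniqueness}
We call $F$ \emph{monotone} if $\int(F(x,m)-F(x,m'))\,d(m-m')\ge0$ for all $m,m'$, and \emph{strictly monotone} if in addition equality forces $m=m'$.

\begin{thm}\label{unique}
Assume (A1)--(A3). Let $H=H(x,p)$ be convex in $p$, and let $F$ and $G$ be monotone. Two classical--very weak solutions coincide if either (i) $F$ is strictly monotone, or (ii) $H$ is strictly convex in $p$ and one of them has $D^2u$ bounded.
\end{thm}

\begin{remark}
We do not know whether (V) alone gives classical solutions when $d\le4$, or when $H$ is $C^\infty$ or uniformly convex. For $\sigma>1$, \cite{EJ} also bounds $D^3u$ and $D^2m$, which we do not claim under (K). The local couplings of \cite{EJ} are not treated here.
\end{remark}

\section{Nonlocal Hamilton--Jacobi--Bellman equations}\label{s:HJ}
In this section time is reversed, so the data are given at $t=0$.

\begin{lemma}[Comparison]\label{comp}
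Let $H=H(x,p)$ satisfy (A3), and let $u,\tilde u$ be $C^1$-solutions of $\partial_tu-\LL u+H(x,Du)=f$. Then $u-\tilde u\le\sup(u-\tilde u)(0,\cdot)$.
\end{lemma}
\begin{proof}
Let $\chi_R=2\|u-\tilde u\|_\infty\chi(\cdot/R)$, where $\chi$ is smooth, $0\le\chi\le1$, $\chi=0$ on $B_1$ and $\chi=1$ off $B_2$. Then $\|D\chi_R\|_\infty+\|\LL\chi_R\|_\infty\to0$ as $R\to\infty$. Suppose the claim fails at a time $t_1<T$. For small $\delta$ and all large $R$, the function $u-\tilde u-\delta t-\chi_R$ attains its maximum over $[0,t_1]\times\R^d$ at a positive time. At that point
$$\delta\le\partial_t(u-\tilde u)\le\|\LL\chi_R\|_\infty+C\|D\chi_R\|_\infty,$$
which is false for large $R$.
\end{proof}

The rest of the section concerns the regularised equation
\begin{align}\label{HJ}
\partial_tu-\LL_\eps u+H(x,u,Du)=f,\qquad u(0)=u_0.
\end{align}
Here $f$ and $u_0$ are smooth, and $H$ satisfies (A4), (A5), and (A3) for derivatives of every order. Constants and moduli of continuity depend only on $T$, $d$, $\mu$, bounds for $\|f\|_2$ and $\|u_0\|_3$, and the constants in the assumptions as stated in Section \ref{s:main}. In particular, they do not depend on $\eps$.

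We put $v=Du$ and define $\A$ and $I$ with $b=D_pH(x,u,v)$. Differentiating \eqref{HJ} gives
\begin{align}\label{veq}
\A v=S:=Df-D_xH-(\partial_uH)v.
\end{align}

\begin{lemma}\label{Lip}
Equation \eqref{HJ} has a unique smooth solution. It satisfies $\|u\|_1\le C$ and $|u(t,x)-u(s,x)|\le C(\varpi(|t-s|)+|t-s|)$.
\end{lemma}
\begin{proof}
The semigroup of $\LL_\eps$ gains one derivative at the cost of a factor $C(\eps t)^{-1/2}$. The usual contraction argument for Duhamel's formula (see \cite[Section 5]{EJ}) therefore gives a unique smooth solution for as long as $\|u(t)\|_1$ stays bounded.

Write $H(x,u,v)=H(x,0,0)+cu+\tilde b\cdot v$ with $c\ge\gamma$. Lemma \ref{FK}(a) with drift $\tilde b$ bounds $u$. Applied to \eqref{veq}, with (A4) and (A5), it then bounds $v$. Finally $\A u$ is bounded, so $u(t,x)=\E u(s,X_{t-s})+O(t-s)$ for $s<t$, and \eqref{incr} applies.
\end{proof}

\subsection{The absolute remainder estimate}
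\begin{thm}\label{key}
(a) For every L\'evy measure, $\int_{|z|<1}|\RR_zu|\,d\mu\le C$.

\noindent(b) Let $r,\rho\in(0,1)$, $\VV(\rho)>0$ and $\mu_\rho=\mu\{|z|\ge\rho\}$. Then
$$|Du(t,x)-Du(t,y)|\le C\,\frac{1+\mu_\rho|x-y|}{\VV(\rho)},\qquad \int_{|z|<r}|\RR_zu|\,d\mu\le Cs_r+C\,\frac{1+\mu_\rho^2s_r}{\VV(\rho)^2}.$$

\noindent(c) Under (V), $Du$ has a modulus of continuity in $(t,x)$, and $\int_{|z|<r}|\RR_zu|\,d\mu\to0$ as $r\to0$. Both statements are uniform in $(t,x)$ and $\eps$.
\end{thm}
\begin{proof}
(a) Since $v$ and $S$ are bounded, Lemma \ref{FK}(b) gives
\begin{align}\label{energy}
I[\Gamma(v)]\le C.
\end{align}
Let $\mathbf y(x)=(x,u,v)$. Then $\RR_z\mathbf y=(0,\RR_zu,D\RR_zu)$, and by Taylor's theorem
$$\RR_z[H(\mathbf y)]=DH(\mathbf y)\cdot\RR_z\mathbf y+O(|\delta_z\mathbf y|^2).$$
The operator $\RR_z$ commutes with $\partial_t-\LL_\eps$. Applying it to \eqref{HJ}, we get
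\begin{align}\label{Req}
|\A\RR_zu+(\partial_uH)\RR_zu|\le C\big(|z|^2+|\delta_zv|^2\big).
\end{align}
By Lemma \ref{FK}(a), $|\RR_zu|\le C(|z|^2+I[|\delta_zv|^2])$. The functional $I$ does not depend on $z$, so integration yields
\begin{align}\label{yr}
\int_{|z|<r}|\RR_zu|\,d\mu\le C\big(s_r+I[\Gamma_r(v)]\big),\qquad0<r\le1.
\end{align}
With \eqref{energy} this proves (a).

\smallskip\noindent(b) The set $\{\int_{\rho\le|z|<1}z\varphi(z)\,d\mu:|\varphi|\le1\}$ is convex and compact, and its support function is $e\mapsto\int_{\rho\le|z|<1}|e\cdot z|\,d\mu$. It therefore contains the closed ball of radius $\VV(\rho)$. Fix $k$ and choose $|\varphi|\le1$, vanishing outside $\{\rho\le|z|<1\}$, with $\int z\varphi\,d\mu=\VV(\rho)e_k$. Then
\begin{align}\label{split}
\VV(\rho)\,\partial_ku=Y-Q,\qquad Y=\int\varphi\,\delta_zu\,d\mu,\qquad Q=\int\varphi\,\RR_zu\,d\mu.
\end{align}
Here $|DY|\le C\mu_\rho$, while $|Q|\le C$ by (a). This gives the first estimate.

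Integrating \eqref{Req} gives $|\A Q|\le C(1+\Gamma(v))$. By Lemma \ref{FK}(b) and \eqref{energy}, $I[\Gamma(Q)]\le C$, with $C$ independent of $\rho$. Also $\Gamma_r(Y)\le C\mu_\rho^2s_r$. So \eqref{split} implies
$$\VV(\rho)^2I[\Gamma_r(\partial_ku)]\le C(1+\mu_\rho^2s_r),$$
and the second estimate follows from \eqref{yr}.

\smallskip\noindent(c) For fixed $\rho$, Lemma \ref{Lip} gives $Y$ a modulus of continuity in $(t,x)$. The first claim follows from \eqref{split} and \eqref{Vrho}. For the second, let $r\to0$ and then $\rho\to0$ in (b).
\end{proof}

\subsection{Second derivatives under (K)}
Once the drift is known to be continuous, we can freeze it.

\begin{lemma}\label{Schauder}
Assume (K). Let $b$ be any smooth drift, with modulus of continuity $\omega_b$ in $(t,x)$. There are $C$ and $\eps_0>0$, depending on $b$ only through $\omega_b$ and a bound for $|b|$, such that for $\eps\le\eps_0$ smooth solutions of $\A w=g$ satisfy
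$$\|w\|_{1+\alpha}\le C\big(\|w(0)\|_{1+\alpha}+\|w\|_\infty+\|g\|_\alpha+\|b\|_\alpha\|Dw\|_\infty\big).$$
\end{lemma}
\begin{proof}
For a constant vector $b_0$, let $P_t$ be the semigroup of $\LL_\eps-b_0\cdot D$. We have $\|DP_tg\|_\infty\le\min\{Ct^{-1}\|g\|_\infty,\|Dg\|_\infty\}$. Interpolation and the semigroup property give $\|D^kP_tg\|_\infty\le Ct^{\alpha-k}\|g\|_\alpha$ for $k=1,2$. Since $\int_0^T\min\{t^{\alpha-1},|h|t^{\alpha-2}\}\,dt\le C|h|^\alpha$, Duhamel's formula gives
$$\|w\|_{1+\alpha}\le C_0\big(\|w(0)\|_{1+\alpha}+\|\A_0w\|_\alpha\big),\qquad\A_0=\partial_t-\LL_\eps+b_0\cdot D,$$
with $C_0$ independent of $b_0$ and $\eps$.

Let $\chi$ be a cutoff supported within distance $\delta$ of $(t_0,x_0)$ and equal to $1$ within distance $\delta/2$. With $b_0=b(t_0,x_0)$,
$$\A_0(\chi w)=\chi g+\chi(b_0-b)\cdot Dw+w\A_0\chi-\int\delta_z\chi\,\delta_zw\,d\mu-2\eps D\chi\cdot Dw.$$
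Split the integral at $|z|=r$. The $C^\alpha$ norm of the right side is at most
$$\big(C\omega_b(\delta)+C_\delta(s_r+\eps)\big)\|w\|_{1+\alpha}+C_{\delta,r}\big(\|g\|_\alpha+\|b\|_\alpha\|Dw\|_\infty+\|w\|_1\big).$$
Moreover $\|w\|_{1+\alpha}\le\sup_{t_0,x_0}\|\chi w\|_{1+\alpha}+C_\delta\|w\|_1$. Choose $\delta$ small, then $r$ and $\eps_0$ small, and absorb $\|w\|_1$ by interpolation.
\end{proof}

\begin{proposition}\label{regK}
Assume (K). Then $\|u\|_{2+\alpha}\le C$ for all small $\eps$.
\end{proposition}
\begin{proof}
By Theorem \ref{key}(c), $b$ has a uniform modulus of continuity. Also $\|b\|_\alpha+\|S\|_\alpha\le C(1+\|v\|_\alpha)$. By Lemma \ref{Schauder}, $M=\|v\|_{1+\alpha}$ satisfies
$$M\le C(1+\|v\|_\alpha)(1+\|Dv\|_\infty).$$
Given $\eta>0$, mollification and Theorem \ref{key}(c) give $v=v_1+v_2$ with $\|v_1\|_1\le C_\eta$, $\|v_2\|_\infty\le\eta$ and $\|v_2\|_{1+\alpha}\le2M$. By interpolation,
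$$\|v\|_\alpha\le C_\eta+C\eta^{\frac1{1+\alpha}}M^{\frac\alpha{1+\alpha}},\qquad\|Dv\|_\infty\le C_\eta+C\eta^{\frac\alpha{1+\alpha}}M^{\frac1{1+\alpha}}.$$
Hence $M\le C\eta M+C_\eta(1+M^{1/(1+\alpha)})$, and we take $\eta$ small.
\end{proof}

\subsection{Second derivatives under (S)}
\begin{proposition}\label{regS}
Assume (S). Then $\|u\|_2\le C$. If (A3) holds up to order $4$, then $\|u\|_4\le C$, where $C$ also depends on bounds for $\|f\|_4$ and $\|u_0\|_4$.
\end{proposition}
\begin{proof}
1. (The modulus.) There is $C_1$ with $|\delta_hb|+|\delta_hS|\le C_1(|h|+|\delta_hv|)$. Fix $0<c<\kappa^3/(128C_1)$, and let $A=4/\kappa$ and $\tilde N(r)=\int_1^2N(Ars)\,ds$. The function $\tilde N$ is continuous and nonincreasing, vanishes for large $r$, is not integrable at $0$, and satisfies $\tilde N(r)\le N(Ar)$.

Let $M_0\ge1$ be a Lipschitz constant of $Du_0$. Choose $r_0$ with $c\tilde N(r_0)\ge M_0$. Then choose $M\ge M_0$ with $\int_0^{r_0}\min\{M,c\tilde N\}>2\|v\|_\infty$. For $\eta>0$ set
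$$\omega(r)=\eta+\int_0^r\min\{M,c\tilde N(s)\}\,ds.$$
This function is bounded, concave and $C^1$, and $\omega'\ge M_0$ on $[0,r_0]$.

The quotient $\omega(r)/r$ decreases from $\infty$ to $0$. Given $\xi>0$, define $R$ by $\omega(R)/R=\frac\kappa2\,\omega(\xi)/\xi$. We claim that
\begin{align}\label{NR}
cN(R)\ge\omega'(R/A)\ge\tfrac\kappa4\,\omega'(\xi).
\end{align}
Only the second inequality needs proof, and only when $R/A>\xi$. In that case concavity gives
$$\frac\kappa2\frac{\omega(\xi)}\xi=\frac{\omega(R)}R\le\frac{\omega(R/A)}R+\omega'(R/A)\le\frac\kappa4\frac{\omega(\xi)}\xi+\omega'(R/A).$$
Since $\omega(\xi)/\xi\ge\omega'(\xi)$, the claim follows.

\smallskip\noindent2. (First contact.) We show that $w(t,x,h)=\delta_hv(t,x)$ satisfies $|w|\le\omega(|h|)$. Letting $\eta\to0$ then shows that $v$ is $M$-Lipschitz.

The continuous function $t\mapsto\sup_{x,h}(|w|-\omega(|h|))$ is negative at $t=0$. Suppose it has a first zero $t$. By translating $u,b,S$ in $x$ along a maximising sequence and using Arzel\`a--Ascoli, we may assume that the supremum is attained at some $(x,h)$. The relations $v=Du$ and $\A v=S$, and the bound defining $C_1$, pass to the limit. Necessarily $0<\xi:=|h|<r_0$, so $\omega(\xi)\ge\xi$ and $\omega'(\xi)\ge1$. By \eqref{veq},
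$$\partial_tw-\LL_\eps w+b\cdot D_xw+\delta_hb\cdot D_hw=\delta_hS.$$
Let $e=w/|w|$ at the contact point. There $\partial_t(e\cdot w)\ge0$, $D_x(e\cdot w)=0$, $\Delta_x(e\cdot w)\le0$ and $|D_h(e\cdot w)|=\omega'(\xi)$. Therefore
\begin{align}\label{up}
-\LL(e\cdot w)\le C_1(\xi+\omega(\xi))(1+\omega'(\xi))\le4C_1\omega(\xi)\omega'(\xi).
\end{align}

\smallskip\noindent3. (Dissipation.) We suppress $t$ and $h$. Since $|w(x+z)|\le|w(x)|=\omega(\xi)$, we have
$$|\delta_zw(x)|^2\le2\omega(\xi)\,e\cdot(w(x)-w(x+z)).$$
Hence $-\LL(e\cdot w)\ge\Gamma(w)/(2\omega(\xi))$ at $x$. Because $v$ is a gradient,
$$\Big|\int_0^1z\cdot w(x+sz)\,ds\Big|=|\delta_z\delta_hu(x)|=\Big|\int_0^1h\cdot\delta_zv(x+sh)\,ds\Big|\le\xi\,\omega(|z|).$$
For $|z|\ge R$ the right side is at most $\frac\kappa2|z|\omega(\xi)$. If also $|e\cdot z|\ge\kappa|z|$, then $|z\cdot w(x)|\ge\kappa|z|\omega(\xi)$, and so $\int_0^1|\delta_{sz}w(x)|^2ds\ge\frac14\kappa^2\omega(\xi)^2$. By (S) and \eqref{NR},
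$$-\LL(e\cdot w)\ge\frac{\kappa^2}8\omega(\xi)N(R)\ge\frac{\kappa^3}{32c}\omega(\xi)\omega'(\xi).$$
This contradicts \eqref{up}.

\smallskip\noindent4. (Higher derivatives.) For $k=3$ and then $k=4$, differentiating \eqref{HJ} and using the bounds already found gives $|\A D^ku|\le C(1+|D^ku|)$. Lemma \ref{FK}(a) finishes the proof.
\end{proof}

\section{Nonlocal Fokker--Planck equations}\label{s:FP}
Let $b$ be smooth with $|b|\le B$, and let $m_{0,\eps}$ be a standard mollification of $m_0$. By Duhamel's formula, the problem
\begin{align}\label{FP}
\partial_tm-\LL_\eps^*m-\dv(mb)=0,\qquad m(0)=m_{0,\eps},
\end{align}
has a unique smooth solution. By duality it is the density of the process $dX_t=-b(t,X_t)\,dt+dL_t+\sqrt{2\eps}\,dW_t$ with initial law $m_{0,\eps}$.

\begin{lemma}\label{FPlem}
(a) There is a convex compact set $\mathcal C\subset C([0,T];P(\R^d))$, depending only on $B,\mu,m_0,T$, that contains $m$.

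\noindent(b) Assume (A6). Then $\|m\|_2$ is bounded in terms of $\|b\|_3$. Under (K) and for small $\eps$, $\|m\|_{1+\alpha}$ is bounded in terms of $\|b\|_{1+\alpha}$ and $\omega_b$. Neither bound depends on $\eps$.
\end{lemma}
\begin{proof}
(a) Let $\xi$ have law $m_0$, and let $\tau(R)$ be the probability that
$$|\xi|+1+BT+\sup_{t\le T}\big(|L_t|+\sqrt2|W_t|\big)>R.$$
Then $\tau(R)\to0$ as $R\to\infty$. Let $\mathcal C$ consist of the paths with $m(t)\{|x|>R\}\le\tau(R)$ and $d_0(m(t),m(s))\le\varpi(|t-s|)$ for all $t,s,R$. This set is convex and closed, and it is compact by the theorems of Prokhorov and Arzel\`a--Ascoli. It contains the solution of \eqref{FP} by the stochastic representation, as in \eqref{incr}.

(b) Write the equation as $(\partial_t-\LL_\eps^*-b\cdot D)m=(\dv b)m$. Lemma \ref{FK}(a) bounds $m$ in terms of $\|b\|_1$, and then $Dm$ and $D^2m$ in terms of $\|b\|_3$. Under (K), Lemma \ref{Schauder} for $\LL^*$ gives $\|m\|_{1+\alpha}\le C(1+\|m\|_1)$, and we interpolate.
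\end{proof}

\section{Existence for MFGs -- Proof of Theorems \ref{main}(a) and \ref{classical}}\label{s:ex}

\noindent1. (Approximation.) Mollify $H$ in all variables, and $F,G$ in $x$, at scale $\eps$. The results $H_\eps,F_\eps,G_\eps$ satisfy the assumptions with constants independent of $\eps$. Given $\bar m\in C([0,T];P(\R^d))$, let $u$ solve
$$-\partial_tu-\LL_\eps u+H_\eps(x,u,Du)=F_\eps(x,\bar m(t)),\qquad u(T)=G_\eps(\cdot,\bar m(T)).$$
Let $\Phi(\bar m)$ solve \eqref{FP} with $b=D_pH_\eps(x,u,Du)$. By Lemma \ref{Lip}, $|b|\le B$ with $B$ independent of $\bar m$ and $\eps$. Hence $\Phi$ maps the set $\mathcal C$ of Lemma \ref{FPlem} into itself.

\smallskip\noindent2. (Fixed point.) Fix $\eps$ and let $\bar m_k\to\bar m$ in $\mathcal C$. Lemma \ref{FK}(a), applied to the linear equation for $u_k-u$, gives $u_k\to u$ uniformly. The $u_k$ are bounded in $C_b^2$ for fixed $\eps$, so the drifts converge uniformly. By Gr\"onwall's inequality so do the processes, and $\Phi$ is continuous. Schauder's theorem gives a solution $(u_\eps,m_\eps)$ of the regularised system with $m_\eps\in\mathcal C$.

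\smallskip\noindent3. (Passing to the limit.) By Lemma \ref{Lip} and Theorem \ref{key}(c), along a subsequence $m_\eps\to m$ in $\mathcal C$ and $(u_\eps,Du_\eps)\to(u,Du)$ locally uniformly on $[0,T]\times\R^d$. By Fatou's lemma, $u$ satisfies the integral bounds of Theorem \ref{key}.

The part of $\LL u_\eps$ with $|z|\ge r$ converges locally uniformly. The part with $|z|<r$ is uniformly small for small $r$, for $u_\eps$ as well as for $u$. Thus $\LL u_\eps\to\LL u$ locally uniformly, and $\LL u\in C_b$. Since $\eps\Delta u_\eps\to0$ in distributions, the HJB equation holds in distributions. All its terms other than $\partial_tu$ belong to $C_b$, so $\partial_tu\in C_b$ and the equation holds pointwise.

Identity \eqref{weak} follows from its regularised version, by tightness and the bounded, locally uniform convergence of the drifts. This proves Theorem \ref{main}(a).

\smallskip\noindent4. (Classical solutions.) Under (K), Proposition \ref{regK} and Lemma \ref{FPlem}(b) bound $\|u_\eps\|_{2+\alpha}+\|m_\eps\|_{1+\alpha}$. Under (S) and (A7), Proposition \ref{regS} and the same lemma bound $\|u_\eps\|_4+\|m_\eps\|_2$. Together with the continuity in time already known, these bounds make $D^2u$, $m$ and $Dm$ jointly continuous.

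In the two cases $|\RR_zm|$ is at most $C|z|^{1+\alpha}$ and $C|z|^2$ respectively. So $\LL^*m$ is continuous by dominated convergence. Then \eqref{weak} shows that $\partial_tm$ is continuous and that the FP equation holds pointwise. This proves Theorem \ref{classical}.\qed

\section{Necessity of infinite variation -- Proof of Theorem \ref{main}(b)}\label{s:nec}
Reverse time and suppose that $u$ is a $C^1$-solution. By Lemma \ref{comp} we may compare $u$ with $0$ and with its translates. This gives $u(t,x)=w(t,e\cdot x)$, where $w(t,s)$ is $2\pi$-periodic in $s$ and $|w|,|w_s|\le\Lambda$. Hence
$$\big|w_t+\tfrac12w_s^2\big|=|\LL u|\le C_\mu\Lambda,\qquad C_\mu=1+2\int_{|z|<1}|e\cdot z|\,d\mu+2\mu\{|z|\ge1\}.$$
At an extremum of $w(t,\cdot)$ we have $w_s=0$, and so $|w_t|\le C_\mu\Lambda$. Thus $\max_sw$ and $\min_sw$ are $C_\mu\Lambda$-Lipschitz in $t$. The oscillation of $w(t,\cdot)$ is therefore at least $\Lambda$ for $t\le t_1:=\min\{T/2,1/(2C_\mu)\}$. For such $t$ the mean of $|w_s|$ over a period is at least $\Lambda/\pi$. By Jensen's inequality, the mean $\bar w$ of $w$ satisfies
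$$-\Lambda\le\bar w(t_1)-\bar w(0)\le t_1\Big(C_\mu\Lambda-\frac{\Lambda^2}{2\pi^2}\Big).$$
This is false for large $\Lambda$.\qed

\section{Loss of second derivatives -- Proof of Theorem \ref{counter}}\label{s:ce}
We start from a solution with a corner and repeatedly add jumps at much smaller scales. Weak jumps shrink the corner in a controlled way. We use them to make it extremely thin in one direction, after which strong jumps in that direction leave it almost unchanged. Cycling through the directions produces (V), while the second derivatives remain unbounded.

\subsection{Setting}
Let $\Sigma$ be the group of sign changes of an \emph{even} number of coordinates, and let $\vartheta=n+\frac12$. A \emph{datum} is a triple $\cc=(H,\mu,U_0)$ such that
\begin{itemize}
\item $H(p)=\sum_kh_k(p_k)$, with $h_k\in C^n(\R)$ even and convex and $h_k(0)=0$;
\item $\mu$ is a L\'evy measure on $B_1$, invariant under all sign changes;
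\item $U_0\in C_b^\infty$ is $\Sigma$-invariant.
\end{itemize}
With the topologies of $C^n_{\rm loc}$, of the distance $\int|z|^2d|\mu-\mu'|$, and of $C_b^\infty$, the data form a complete metric space. Let $U$ be the bounded viscosity solution of
\begin{align}\label{Ueq}
\partial_tU=\LL U+H(DU)\quad\text{in }(0,2)\times\R^d,\qquad U(0)=U_0.
\end{align}
Such solutions are unique and stable under locally uniform limits \cite{JK,BI}. So $U$ is the limit of the regularised solutions, is $\Sigma$-invariant, and depends continuously on $\cc$ in the locally uniform topology.

Moreover, $U$ is Lipschitz and semiconvex in $(t,x)$, locally uniformly in $\cc$. Indeed, for the regularised equation the operator $\partial_t-\LL_\eps-DH(DU)\cdot D$ annihilates the first derivatives of $U$. By convexity of $H$, it is nonnegative on each pure second derivative in $(t,x)$. At $t=0$ these derivatives are bounded in terms of $\|U_0\|_4$, $\int|z|^2d\mu$ and local $C^2$ bounds for $H$.

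We call $\cc$ \emph{regular} if $d\mu=J\,dz$ with $J\in C_c^\infty$, and each $h_k$ is strictly convex, superlinear, and equal near $0$ to a nonnegative combination of $|t|^\vartheta$ and $t^{2n}$. Then $\LL U=J*U-\Lambda U$, with $\Lambda=\int J$, is continuous, and \eqref{Ueq} holds at every point of differentiability. Put
$$\GG(\cc)=\{p:(H(p)+\LL U(1,0),\,p)\in\partial U(1,0)\},$$
where $\partial U$ is the subdifferential in $(t,x)$. The subdifferential of a semiconvex function is the convex hull of its limiting gradients. Under locally uniform convergence with a common semiconvexity constant, limits of subgradients are subgradients \cite{CS}. By strict convexity of $H$, $\GG(\cc)$ is therefore the set of limits of $DU$ at $(1,0)$. It is nonempty, compact and $\Sigma$-invariant, and for fixed $\mu$ it is upper semicontinuous in $\cc$.

A vector $a$ is \emph{attainable} for a regular datum $\cc$ if there are regular $\cc_m\to\cc$, all with the same $H$ as $\cc$, such that $\max_{p\in\GG(\cc_m)}\operatorname{dist}(p,\Sigma a)\to0$. The attainable vectors form a closed set.

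\begin{lemma}\label{pure}
If $\cc$ is regular, then every $a\in\GG(\cc)$ is attainable.
\end{lemma}
\begin{proof}
Regard $\Theta=J*U$, which is smooth in $x$, as a source in a first order equation. With $H^*$ the Legendre transform of $H$,
$$U(t,x)=\max_{\gamma(t)=x}\Big\{e^{-\Lambda t}U_0(\gamma(0))+\int_0^te^{-\Lambda(t-s)}\big[\Theta(s,\gamma)-H^*(\gamma')\big]ds\Big\}.$$
The Euler--Lagrange equations for a maximiser are
\begin{align}\label{char}
\gamma'=-DH(q),\qquad q'=D\Theta(s,\gamma)-\Lambda q,\qquad q(0)=DU_0(\gamma(0)).
\end{align}
Translating $\gamma$ shows that $q(t)=DU(t,x)$ if $U$ is differentiable at $(t,x)$. By taking limits, each element of $\GG(\cc)$ equals $q(1)$ for some maximiser at $(1,0)$. Let $\gamma_*$ be such a maximiser for $a$.

Take a smooth $\Sigma$-invariant $\phi$ with $0\le\phi\le1=\phi(\gamma_*(0))$, supported within distance $\rho$ of $\Sigma\gamma_*(0)$. Let $U^\eta$ have initial value $U_0+\eta\phi$, with $\eta>0$ small depending on $\rho$. Then $w=U^\eta-U\ge0$. We estimate $w$ in $L^1$, in the manner of \cite{LT}. For the regularised equations, convexity gives $\partial_tw-\LL_\eps w-b\cdot Dw\le0$ with $b=DH(DU^\eta)$, and semiconvexity gives $\dv b\ge-C$. Hence $w(t,x)\le\eta\E\phi(X_t)$ for a flow $x\mapsto X_t$ with Jacobian at least $e^{-Ct}$. It follows that $\int w(t)\,dx\le C\eta\rho^d$, and so $0\le J*U^\eta-\Theta\le C\eta\rho^d$.

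In the perturbed maximisation problem at $(1,0)$, the curve $\gamma_*$ gains at least $e^{-\Lambda}\eta$. A curve starting outside the support of $\phi$ gains at most $C\eta\rho^d$. For small $\rho$, all new maximisers therefore start within distance $\rho$ of $\Sigma\gamma_*(0)$. Let $\rho\to0$ with $\eta\phi\to0$ in $C_b^\infty$, and use continuous dependence and symmetry in \eqref{char}.
\end{proof}

\subsection{Adding jumps at a small scale}
Write $\Delta_jV=V(\cdot+e_j)+V(\cdot-e_j)-2V$.

\begin{lemma}\label{cell}
Let $a\in(0,\infty)^d$ be attainable for $\cc$, let $\mathcal K$ be the convex hull of $\Sigma a$, and fix $j$ and $\theta>0$. There is a convex $\Sigma$-invariant function $V$ with $\partial V\subset\mathcal K$ such that
\begin{align}\label{celleq}
H(DV)+\theta\Delta_jV=H(a)
\end{align}
at every point of differentiability. Moreover, there are regular $\cc'_m\to\cc$, with the same $H$ and with $\int|z_j|\,d\mu_m'\ge\theta$, such that all limit points of sequences $p_m\in\GG(\cc_m')$ lie in
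$$\Pi=\{p\in\partial V(0):H(p)+\theta\Delta_jV(0)=H(a)\}.$$
\end{lemma}
\begin{proof}
Let $\cc_m$ be as in the definition of attainability, with measures $\mu_m$, operators $\LL^m$ and solutions $U_m$. Every $(\tau,p)\in\partial U_m(1,0)$ satisfies
\begin{align}\label{near}
\operatorname{dist}(p,\mathcal K)=o(1),\qquad\tau-\LL^mU_m(1,0)=H(a)+o(1)\qquad\text{as }m\to\infty.
\end{align}
Add to $\mu_m$ the measure $\frac\theta r(\delta_{re_j}+\delta_{-re_j})$, where $\delta_y$ denotes a Dirac mass, mollified radially at scale $r^2$. Its second moment is $O(r)$, so the new solution $U_{m,r}$ tends to $U_m$ as $r\to0$.

We can therefore choose $r=r_m\to0$ so that \eqref{near} holds for $U_{m,r}$, uniformly at all points within distance $\sqrt r$ of $(1,0)$. This defines $\cc_m'$. Let
$$V_m(X)=\big(U_{m,r}(1,rX)-U_{m,r}(1,0)\big)/r.$$
These functions are uniformly Lipschitz, with semiconvexity constant $O(r)$. A subsequence converges locally uniformly to a convex $\Sigma$-invariant $V$. If $(\tau,p)$ is a limiting gradient of $U_{m,r}$ at $(1,rX)$, then $p\in\partial V_m(X)$. By \eqref{Ueq} and \eqref{near},
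$$H(p)+\theta\Delta_jV_m(X)=H(a)+o(1).$$
Letting $m\to\infty$ proves all the claims.
\end{proof}

By \eqref{celleq} and convexity of $H$, at \emph{every} $X$ we have
\begin{align}\label{sub}
H(p)+\theta\Delta_jV(X)\le H(a)\qquad\text{for all }p\in\partial V(X),
\end{align}
with equality for at least one $p$. Since $|p_k|\le a_k$ and $h_k$ is convex, equality in \eqref{sub} implies
\begin{align}\label{vertex}
h_k(a_k)\big(1-|p_k|/a_k\big)\le\theta\Delta_jV(X)\le2\theta a_j\qquad\text{for all }k.
\end{align}
For weak jumps we can identify $\Pi$. Let $g_k(t)=th_k'(t)$.

\begin{lemma}\label{move}
Let $a\in(0,\infty)^d$ be attainable for $\cc$, let $i\ne j$, and suppose that $g_i(a_i)<g_k(a_k)$ for all $k\in\mathcal I:=\{1,\dots,d\}\setminus\{i,j\}$. Let $a^\lambda$ be obtained from $a$ by multiplying $a_i$ and $a_j$ by $\lambda$. Then $a^\lambda$ is attainable for all $\lambda\in(0,1]$.
\end{lemma}
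\begin{proof}
We apply Lemma \ref{cell} with $\theta$ small. Choose $\beta>1$ with $\beta g_i(a_i)<g_k(a_k)$ for $k\in\mathcal I$, and consider the open convex cone
$$\Omega=\{X:a_kX_k>\beta a_i|X_i|\ \text{ for all }k\in\mathcal I\}.$$
For each $X$ choose $p(X)$ with equality in \eqref{sub}, and set $b(X)=DH(p(X))$.

\smallskip\noindent1. (The cone is invariant.) Let $X\in\Omega$, $p=p(X)$ and $k\in\mathcal I$. The function $V$ is convex and is unchanged when $X_k$ and $X_i$ both change sign. Hence $p_kX_k+p_iX_i\ge0$. By \eqref{vertex}, $|p_k|\ge(1-C\theta)a_k$. For small $\theta$ these two facts force $p_k>0$, so $p_k\ge(1-C\theta)a_k$. By the choice of $\beta$, we get $b(X)\in\Omega$ for small $\theta$.

\smallskip\noindent2. (In $\Omega$, $\partial_kV=a_k$ for $k\in\mathcal I$.) Let $\mathcal D\phi(X)=\phi'(X;b(X))+\theta\Delta_j\phi(X)$, where $\phi'$ is the one-sided directional derivative. For any $k$ put $z_k=a_k+V-V(\cdot+e_k)$, so that $0\le z_k\le2a_k$. With $b=b(X)$, there is $q\in\partial V(X+e_k)$ such that $V'(X+e_k;b)=b\cdot q$. By convexity and \eqref{sub},
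$$z_k'(X;b)\ge b\cdot(p(X)-q)\ge H(p(X))-H(q)\ge-\theta\Delta_jz_k(X).$$
Thus $\mathcal Dz_k\ge0$. Consequently
$$\mathcal D(z_j^2)\ge\theta\big(z_j(\cdot-e_j)-z_j\big)^2=\theta(\Delta_jV)^2.$$

Now let $k\in\mathcal I$. In $\Omega$ we have $z_k\le a_k-p_k(X)\le C\theta\Delta_jV$, by step 1 and \eqref{vertex}. For $\eta>0$, the function $Z=z_k+\eta z_j^2$ therefore satisfies $\mathcal DZ\ge c\eta z_k^2$ in $\Omega$.

Fix $X_0\in\Omega$ and $\zeta>0$, and let $\bar X$ maximise $Z-\zeta\sqrt{1+|X|^2}$ over $X_0+\overline\Omega\subset\Omega$. Since $b(\bar X)$ and $\pm e_j$ lie in $\overline\Omega$, we get $\mathcal DZ(\bar X)\le C\zeta$. Hence $z_k(\bar X)\to0$ as $\zeta\to0$, and so $z_k(X_0)\le Z(X_0)\le4\eta a_j^2$. Letting $\eta\to0$ gives $z_k=0$ in $\Omega$. Since $\partial_kV\le a_k$, the claim holds at every point of differentiability in $\Omega$.

\smallskip\noindent3. (The set $\Pi$.) Let $p\in\Pi$. After applying an element of $\Sigma$, \eqref{vertex} gives $p_k\ge(1-C\theta)a_k$ for all $k\ne i$. Then $b=DH(p)\in\Omega$. Choose points of differentiability $X_m=t_m(b+o(1))$ with $t_m\downarrow0$ and $DV(X_m)\to q\in\partial V(0)$. Monotonicity of $\partial V$ gives $b\cdot(q-p)\ge0$, and \eqref{sub} gives $H(q)\le H(p)$. By strict convexity $q=p$.

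By step 2, $p_k=a_k$ for $k\in\mathcal I$. The only points of $\mathcal K$ with this property are the $a^\lambda$ with $|\lambda|\le1$. So $p=a^\lambda$ with $\lambda\ge1-C\theta$. The number $\lambda$ is determined by $H(a^\lambda)=H(a)-\theta\Delta_jV(0)$. It is less than $1$, because $\Delta_jV(0)\ge2p_j>0$ by symmetry. Thus $\Pi=\Sigma a^\lambda$, and $a^\lambda$ is attainable.

\smallskip\noindent4. (Conclusion.) The set of $\lambda\in(0,1]$ with $a^\lambda$ attainable is relatively closed and contains $1$. Each such $a^\lambda$ satisfies the hypothesis of the lemma. By step 3, each element of the set is a limit of smaller elements. Hence the set is all of $(0,1]$.
\end{proof}

\subsection{The iteration}
We call $\cc$ \emph{$i$-good} if it is regular and every $p\in\GG(\cc)$ satisfies
\begin{align}\label{good}
0<g_i(p_i)<g_k(p_k)\qquad\text{for all }k\ne i.
\end{align}

\begin{lemma}\label{cycle}
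Let $\cc$ be $l$-good, $i\ne l$ and $\theta>0$. Every neighbourhood of $\cc$ contains an $i$-good datum with $\int|z_i|\,d\mu\ge\theta$.
\end{lemma}
\begin{proof}
Add $\delta|t|^\vartheta$ to $h_k$ for $k\ne i$. Replace $h_i''$ by $(1-\chi(t/\delta))h_i''+\delta t^{2n-2}$, where $\chi$ is an even cutoff with $0\le\chi\le1$ and $\chi=1$ near $0$, and keep $h_i(0)=h_i'(0)=0$. Since $\vartheta>n$, these changes tend to $0$ in $C^n_{\rm loc}$ as $\delta\to0$. By upper semicontinuity the datum stays $l$-good for small $\delta$. We may thus assume that, as $t\downarrow0$,
\begin{align}\label{powers}
g_i(t)\asymp t^{2n},\qquad g_k(t)\asymp h_k(t)\asymp t^\vartheta\quad(k\ne i).
\end{align}
After reflecting $x_1$ if necessary, $\GG(\cc)$ contains a vector in $(0,\infty)^d$. It is attainable by Lemma \ref{pure}.

Apply Lemma \ref{move} with $(l,i)$ in place of $(i,j)$ and a small factor. Since $2n>\vartheta$, we obtain an attainable $a\in(0,\infty)^d$ that satisfies \eqref{good}.

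Next apply Lemma \ref{move} to the pairs $(i,j)$, $j\ne i$, one after another and with the same small $\lambda$. Its hypothesis holds the first time by \eqref{good}, and afterwards by \eqref{powers}. So $a'$ is attainable, where
$$a'_i=\lambda^{d-1}a_i,\qquad a'_k=\lambda a_k\quad(k\ne i).$$

Finally apply Lemma \ref{cell} to $a'$, with $j=i$ and the given $\theta$. For $p\in\Pi$ and $k\ne i$, \eqref{vertex} gives
$$1-|p_k|/a_k'\le C\theta\lambda^{d-1-\vartheta}\le C\theta\lambda^{1/2}.$$
Since $p\in\mathcal K$, we can write $p_k=a_k'\E\epsilon_k$ for random signs $\epsilon_k$ with product $1$. Each $\epsilon_k$ with $k\ne i$ is constant outside an event of probability $C\theta\lambda^{1/2}$, and hence so is $\epsilon_i$. For small $\lambda$ we get $|p_k|\ge a_k'/2$ for all $k$. By \eqref{powers}, \eqref{good} then holds on the compact set $\Pi$. So $\cc'_m$ is $i$-good for large $m$.
\end{proof}

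\begin{proof}[Proof of Theorem \ref{counter}]
We first find a $1$-good datum. Take $\mu=0$ and $h_k=|t|^\vartheta$. Let $a$ satisfy $0<a_1<a_k$ for $k\ne1$, and put $y=DH(a)$. Choose a $\Sigma$-invariant $\phi\in C_c^\infty$, supported off the coordinate hyperplanes, with $0\le\phi\le1$ and $\{\phi=1\}=\Sigma y$. Let $U_0=(1+H^*)\phi$. In the Hopf--Lax formula $U(1,0)=\max(U_0-H^*)$, the maximum is attained exactly on $\Sigma y$. Hence $\GG(\cc)=\Sigma a$, and $\cc$ is $1$-good.

Let $i_m$ run cyclically through $2,\dots,d,1$. Let $\mathcal U_m$ be the set of data with $\int|z_{i_m}|\,d\mu>m$ and
$$U(1,he_1)+U(1,-he_1)-2U(1,0)>mh^2\quad\text{for some }h\in(0,1/m).$$
This set is open, since the integral is lower semicontinuous and $U$ is continuous in $\cc$. Every good datum satisfies the second condition, because $\GG(\cc)$ contains vectors with different first coordinates. By Lemma \ref{cycle} we find nested closed balls with radii tending to $0$, the $m$-th of which lies in $\mathcal U_m$ and has an $i_m$-good centre. Let $(H,\mu,U_0)$ be their common point.

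The vectors $e$ with $\int|e\cdot z|\,d\mu<\infty$ form a subspace. It is invariant under all sign changes and contains no $e_k$, so it is trivial. Thus (V) holds. Take $G=-U_0$. By Section \ref{s:ex} and Lemma \ref{comp}, $u(t,x)=-U(2-t,x)$ is the unique $C^1$-solution of the HJB equation. Its second difference quotients at $(1,0)$ are unbounded.
\end{proof}

\appendix
\section{Uniqueness of solutions of MFGs -- Proof of Theorem \ref{unique}}\label{s:un}
Let $(u_1,m_1)$ and $(u_2,m_2)$ be two solutions, and put $w=u_1-u_2$. The functions $\partial_tw$, $Dw$ and $\LL w$ are bounded and continuous. By Fubini's theorem, $\LL$ commutes with mollification of $w$ in $x$. Hence \eqref{weak} extends to $\phi=w$. For $\{i,j\}=\{1,2\}$, write $F_i=F(\cdot,m_i(t))$, $G_i=G(\cdot,m_i(T))$ and
$$E_i=H(x,Du_j)-H(x,Du_i)-D_pH(x,Du_i)\cdot(Du_j-Du_i)\ge0.$$
Subtracting the two identities \eqref{weak} gives
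$$\int(G_1-G_2)\,d(m_1-m_2)(T)+\int_0^T\!\!\int(F_1-F_2)\,d(m_1-m_2)\,dt+\sum_{i=1}^2\int_0^T\!\!\int E_i\,dm_i\,dt=0.$$
All terms are nonnegative, so all vanish. In case (i) this gives $m_1=m_2$.

In case (ii), suppose $D^2u_1$ is bounded. Strict convexity gives $Du_1=Du_2$ almost everywhere for $dm_2\,dt$. So both $m_i$ satisfy \eqref{weak} with the $x$-Lipschitz drift $b=D_pH(x,Du_1)$. Let $b^\eta$ be its mollification in $x$. For $\psi\in C_c^\infty$, let $\phi$ solve $\partial_s\phi+\LL\phi-b^\eta\cdot D\phi=0$ for $s<t$, with $\phi(t)=\psi$. By the stochastic representation, $\phi\in C_b^{1,2}$ and $D\phi$ is bounded uniformly in $\eta$. Then \eqref{weak} gives $\int\psi\,d(m_1-m_2)(t)=O(\eta)$, so again $m_1=m_2$.

In both cases $u_1=u_2$ by Lemma \ref{comp}.\qed

\end{document}
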